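\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
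\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\dv}{\underline{\dim}\,}

\title[Newton polytopes of triangular bases]
{Newton Polytopes of Triangular Bases\\ and Spanning with Polynomial Frozen Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a quantum seed whose mutable part is skew-symmetric and admits a reddening sequence. We prove Fei's conjecture that the triangular basis element, the theta function and the generic cluster character with a given label have the same Newton polytope in every seed. We also prove that the Newton polytope of a linear combination of triangular basis elements is the convex hull of the polytopes of its terms.

It follows that, whichever frozen variables are kept polynomial, the triangular basis elements lying in the resulting upper cluster algebra form a basis of it. No optimizing seed and no condition on the $g$-vector fan is required. For skew-symmetric mutable parts this settles the spanning problem of Fei and Liu, and it identifies the upper global basis of every integrable boundary action.
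\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Canonical bases of an upper cluster algebra are usually constructed after the frozen variables have been inverted. The rings that carry representations, such as the coordinate ring of a group or of a base affine space, keep some of these variables polynomial. Does the canonical basis of the localization restrict to a basis of the smaller ring? The difficulty is that poles along a frozen divisor might cancel in a sum of basis elements. We exclude such cancellation for the triangular basis by determining the Newton polytopes of all its elements.

Three families of bases are available under a reddening sequence. Gross, Hacking, Keel and Kontsevich constructed the \emph{theta basis} from broken lines \cite{GHKK}. For skew-symmetric seeds, Plamondon studied the cluster characters of general presentations \cite{Pla}, and Qin proved that they form the \emph{generic basis} when the exchange matrix has full rank \cite{QinBases}. The \emph{common triangular basis} is the counterpart of the dual canonical basis. Triangular bases were introduced by Berenstein and Zelevinsky for acyclic seeds \cite{BZ} and by Qin for injective-reachable ones \cite{QinTri}. Fei and Liu recently proved that the common triangular basis exists for every quantum seed with a reddening sequence \cite{FL}.

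These bases have the same labels and contain the cluster monomials, but they already differ for the Kronecker quiver. Fei conjectured that elements with the same label nevertheless have the same Newton polytope \cite[Conjecture~6.11]{FeiTrop}. Cheung, Magee, Mandel and Muller proved that the theta basis is \emph{valuatively independent}: the Newton polytope of a linear combination is the convex hull of the polytopes of its terms \cite{CMMM}. For the triangular basis, Li determined the supports in skew-symmetric rank two \cite{Li}. Fei and Liu compared the triangular and theta polytopes in the directions that lie in the closure of a cluster $g$-vector fan \cite[Propositions~3.2 and~3.3]{FL}. Their argument proceeds by mutation. It leaves out an open set of directions whenever the fan is not dense, as happens for every wild acyclic quiver.

\subsection*{The three Newton polytopes}
Let the mutable matrix be skew-symmetric with a reddening sequence. Write $L_m$, $\vartheta_m$ and $\mathbb G_m$ for the triangular, theta and generic basis elements of degree $m$. We prove that
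\[ \Newt(L_m)=\Newt(\vartheta_m)=\Newt(\mathbb G_m) \]
in every seed and for every compatible quantization, and that the triangular basis is valuatively independent (Theorem~\ref{main}). Each vertex of the polytope has coefficient one in $L_m$. As a consequence, each vertex of $\Newt(L_m)+\Newt(L_{m'})$ singles out a term of $L_mL_{m'}$ whose coefficient is an explicit power of the quantum parameter (Corollary~\ref{products}).

\subsection*{Polynomial frozen variables}
Several results of \cite{FL} on crystals and global bases assume that the $L_m$ regular along the polynomial frozen divisors span the corresponding upper algebra. Fei and Liu observed that the Newton polytope conjecture would imply this \cite[Proposition~3.5 and Remark~9.3]{FL}. We obtain spanning for arbitrary frozen columns and an arbitrary set of polynomial frozen variables (Corollary~\ref{spanning}). In particular, whenever their boundary operators extend to an integrable action of a quantum group, the regular $L_m$ form its upper global basis (Corollary~\ref{global}).

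Our arguments use a quiver with potential, as does the definition of the generic polytope in Fei's conjecture. The spanning problem also makes sense for a skew-symmetrizable mutable matrix that is not skew-symmetric. We do not settle that case.

\subsection*{Supports and vertices}
The proof has two independent parts. Section~\ref{S:support} shows that every displacement occurring in $L_m$ is the dimension vector of a quotient of the cokernel of a general presentation. We express the coefficients of $L_m$ through the summands with smallest support in a direct image from a moduli space of framed representations. The model is the treatment of bipartite and acyclic quivers by Nakajima \cite{Nak} and by Kimura and Qin \cite{KQ}. To allow oriented cycles we work over the space of semisimple representations, as Meinhardt and Reineke do \cite{MR}, and apply vanishing cycles only after taking weights. The formula of Efimov and Davison for quantum cluster monomials \cite{Efi,Dav} links this geometry to the cluster algebra.

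Section~\ref{S:vertices} shows that generic polytopes with different labels have different leading vertices in any given direction. We rotate the direction and compare the two polytopes along the edges that we meet. The comparison is between two intersection numbers on a moduli space of semistable modules. It is in the spirit of Crawley-Boevey's use of Chern classes to detect subrepresentations of general representations \cite{CB}. Section~\ref{S:comparison} combines the two parts.

\section{General presentations and the three bases}\label{S:setup}

We follow the conventions of \cite{FL}, so exponents are row vectors. A seed has $\tilde n$ vertices, of which the first $n$ are mutable. Let $E$ be the $n\times\tilde n$ matrix of mutable exchange rows and $B=(b_{ij})$ its first $n$ columns. Throughout, $B$ is skew-symmetric and admits a reddening sequence. Both properties are preserved by mutation.

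Fix an integral skew form $\Lambda$ with $E\Lambda=-(D\mid0)$, where $D$ is a positive diagonal matrix. In particular the rows of $E$ are independent. The quantum torus over $R=\Z[v^{\pm1}]$ has product $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. The upper algebra $\cU$ is the intersection of the tori of all seeds. We put $u=v^{-1}$, $\langle g,r\rangle=\sum_ig_ir_i$ and $|r|=\sum_ir_i$, and write $[\,\cdot\,]_+$ for the entrywise positive part. The \emph{Newton polytope} $\Newt(z)$ of a nonzero Laurent polynomial is the convex hull of its exponents.

We use two facts about the common triangular basis $\{L_m:m\in\Z^{\tilde n}\}$. In both, $g\in\Z^n$ is the mutable part of $m$.

\begin{enumerate}
\item[(T1)] The $L_m$ form an $R$-basis of $\cU$, which is independent of the seed up to relabeling. They have finite expansions
\[ L_m=\sum_{r\in\N^n}\ell_g(r)X^{m-rE},\qquad \ell_g(0)=1,\qquad \ell_g(r)\in\Z[v+v^{-1}]. \]
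The coefficients do not depend on the frozen columns of $E$. They are products over the connected components of $B$, and each factor is obtained from the one for $D=1$ by a substitution $v\mapsto v^d$ with $d>0$ \cite[Theorems~1.1 and~2.8, Corollary~2.6]{FL}.

\item[(T2)] Let $D=1$. For $N\in\N^n$ let $\sum_rC_N(r)X^{(-N,0)-rE}$ be the cluster monomial of degree $(-N,0)$. It belongs to the seed at the end of a reddening sequence. For $N\ge[-g]_+$ put
\[ P_{m,N}=\sum_r u^{\langle N+g,r\rangle}C_N(r)X^{m-rE}. \]
Then $P_{m,N}-L_m$ is a finite combination of the $L_{m-aE}$, $0\ne a\in\N^n$, with coefficients in $u\Z[u]$ \cite[Proposition~2.7 and the discussion following it]{FL}.
\end{enumerate}

Let $Q$ be the quiver on the mutable vertices with $[b_{ij}]_+$ arrows $i\to j$. A representation $V$ assigns a linear map $V_i\to V_j$ to each such arrow. Choose a nondegenerate potential on $Q$ over $\C$ \cite{DWZ}. Its completed Jacobian algebra $J$ is finite-dimensional, by the reddening hypothesis \cite{DK}. Truncating the potential at a sufficiently high order changes neither $J$ nor nondegeneracy along a fixed mutation sequence. We write $W$ for such a polynomial truncation. The finite-dimensional $J$-modules are the nilpotent representations of $Q$ that satisfy the relations $\partial W=0$, that is, the nilpotent critical points of $\Tr W$.

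Let $P(N)$ be the projective $J$-module with $N_i$ generators at each vertex $i$. For $g\in\Z^n$ consider the space of presentations \cite{DF}
\[ \Xi_g=\Hom_J\bigl(P(N'),P(N)\bigr),\qquad N=[-g]_+,\quad N'=[g]_+, \]
and let $M_\xi$ be the cokernel of $\xi\in\Xi_g$. Write $\Quot_r(M)$ for the projective variety of quotient modules of $M$ with dimension vector $r$. For each $r$, the condition $\Quot_r(M_\xi)\ne\varnothing$ is closed in $\xi$. The \emph{generic Newton polytope} $\mathsf N(g)$ is the convex hull of those $r$ for which it holds on all of $\Xi_g$. These are the dimension vectors of the quotients of a general $M_\xi$. The generic cluster character of degree $m$ is
\[ \mathbb G_m=\sum_r\chi\bigl(\Quot_r(M_\xi)\bigr)\,x^{m-rE}\qquad(\xi\in\Xi_g\text{ general}), \]
where $\chi$ is the topological Euler characteristic. Both $\{\mathbb G_m\}$ and $\{\vartheta_m\}$ are bases of the classical upper algebra $\cU^{\rm cl}$ with inverted frozen variables; see \cite[Theorem~1.2.3]{QinBases} and \cite{GHKK}. This algebra also contains the specializations $L_m(1)$ at $v=1$.

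\begin{theorem}\label{main}
For $m\in\Z^{\tilde n}$ with mutable part $g$, put $\Delta_m=m-\mathsf N(g)E$.
\begin{enumerate}
\item The elements $L_m$, $L_m(1)$, $\vartheta_m$ and $\mathbb G_m$ all have Newton polytope $\Delta_m$. The coefficient of $L_m$ at each vertex of $\Delta_m$ is one.
\item If $z=\sum_mc_mL_m$ is a nonzero finite sum with $c_m\in\Q(v)$, then $\Newt(z)$ is the convex hull of the $\Delta_m$ with $c_m\ne0$.
\end{enumerate}
\end{theorem}

The initial seed is arbitrary, so the theorem holds in every seed.

\section{The support of a triangular basis element}\label{S:support}

In this section the nondegenerate potential is taken to be very general. Section~\ref{S:comparison} shows that $\mathsf N(g)$ does not depend on this choice.

\begin{theorem}\label{support}
Each $\ell_g(r)$ has nonnegative coefficients. If $\ell_g(r)\ne0$, then $M_\xi$ has a quotient of dimension vector $r$ for every $\xi\in\Xi_g$.
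\end{theorem}

By (T1) we may assume $D=1$.

\subsection{Framed representations and injective cluster monomials}

The Euler form of $Q$ is $(r,s)=\sum_ir_is_i-\sum_{i\to j}r_is_j$, where the second sum runs over the arrows. It satisfies
\begin{equation}\label{euler} (s,r)-(r,s)=\langle rB,s\rangle. \end{equation}
Let $\cM_r$ be the affine variety of semisimple representations of $Q$ with dimension vector $r$. The nilpotent representations lie over a single point $0\in\cM_r$. The direct sum maps $\oplus:\cM_r\times\cM_s\to\cM_{r+s}$ are finite \cite{MR}. The function $\Tr W$ descends to $\cM_r$, vanishes at $0$ and is additive under direct sums.

Let $\mathbf P(N)$ be the projective module over the uncompleted path algebra with $N_i$ generators at $i$. It has a basis consisting of the paths issuing from the generators. Its quotients with dimension vector $r$ form a smooth variety $H_r(N)$, which is empty or has dimension $\langle N,r\rangle-(r,r)$. Semisimplification is a projective morphism $p:H_r(N)\to\cM_r$ \cite{ER}.

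We normalize the vanishing cycle functor $\phi_f$ so that it preserves perverse sheaves. It commutes with proper direct images. On a smooth variety, $\phi_f\Q$ is supported at critical points of $f$.

\begin{theorem}[Efimov, Davison]\label{ED}
For $N,r\in\N^n$ and $d=\langle N,r\rangle-(r,r)$,
\[ C_N(r)=\sum_j\dim H^j\bigl(p^{-1}(0),\,\phi_{\Tr W}\Q_{H_r(N)}[d]\bigr)\,v^j. \]
\end{theorem}

This is the case of a reddening sequence in the following published result. The coefficients of a quantum cluster monomial are the weight polynomials of the vanishing cohomology of the nilpotent loci in moduli spaces of stable framed representations \cite[Theorem~1.1]{Efi}. Davison proves this formula together with purity of the cohomology, so that the weight polynomials are Poincar\'e polynomials \cite{Dav}. For a reddening sequence the torsion pair that defines stability has all simple modules on one side, and stability then says that the framing generates the representation. The potential in these papers lives on an ice quiver, to which our very general potential extends nondegenerately. As a check on orientations, the quiver $1\to2$ has $C_{(1,0)}(r)=1$ for $r=(0,0),(1,0),(1,1)$.

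\subsection{A specialization of Hodge modules}

We use Saito's mixed Hodge modules \cite{Sai}. For a perverse sheaf $\cF$ on $\cM_r$, let $\Phi(\cF)$ be the stalk complex of $\phi_{\Tr W}\cF$ at $0$. Let $A$ be a finite-dimensional vector space, possibly zero. Define an additive map
\[ \varepsilon:K_0\bigl(\mathrm{MHM}(\cM_r\times A)\bigr)\longrightarrow R \]
by its value on a simple Hodge module $\cF$ of weight $k$:
\[ \varepsilon(\cF)=\begin{cases}(-v)^k\,\chi(\Phi(\cF))&\text{if $\cF$ is supported on $\cM_r\times\{0\}$},\\0&\text{otherwise}.\end{cases} \]
The weight is read before vanishing cycles are applied, so their own weights play no role. For a morphism $f:Z\to\cM_r\times A$ we write $\varepsilon[Z]=\varepsilon(f_!\Q_Z)$. This is additive over stratifications and is unchanged by a bijective morphism $Z'\to Z$.

Suppose that $f$ is projective and $Z$ is smooth of dimension $d$. The decomposition theorem gives $f_*\Q[d]\cong\bigoplus_j\cH^j[-j]$, with $\cH^j$ semisimple of weight $d+j$. Let $\cH^j_0$ be the sum of its simple summands supported on $\cM_r\times\{0\}$. Then
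\begin{equation}\label{smooth} u^d\varepsilon[Z]=\sum_j\chi\bigl(\Phi(\cH^j_0)\bigr)v^j. \end{equation}
By the relative hard Lefschetz theorem, this polynomial is invariant under $v\mapsto v^{-1}$.

\begin{lemma}\label{multiplicative}
For varieties $Z\to\cM_r\times A$ and $Z'\to\cM_s$, regard $Z\times Z'$ as a variety over $\cM_{r+s}\times A$ by means of $\oplus$. Then $\varepsilon[Z\times Z']=\varepsilon[Z]\,\varepsilon[Z']$.
\end{lemma}
\begin{proof}
By the K\"unneth formula it suffices to treat $\oplus_*(\cF\boxtimes\cF')$ for simple $\cF,\cF'$. Since $\oplus$ is finite, this is a pure Hodge module whose weight is the sum of the two weights. All its simple summands have as support the image of the product of the two supports. This image lies in $\cM_{r+s}\times\{0\}$ exactly when $\cF$ is supported on $\cM_r\times\{0\}$. In that case we use $\oplus^{-1}(0)=\{(0,0)\}$ and the Thom--Sebastiani isomorphism \cite{Mas}. They identify $\Phi(\oplus_*(\cF\boxtimes\cF'))$ with $\Phi(\cF)\otimes\Phi(\cF')$.
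\end{proof}

\begin{lemma}\label{hilb}
If a perverse sheaf $\cF$ occurs, up to shift, as a summand of $p_*\Q_{H_r(N)}$, then $\Phi(\cF)$ is concentrated in degree zero. Moreover,
\[ u^{\langle N,r\rangle-(r,r)}\,\varepsilon[H_r(N)]=C_N(r). \]
\end{lemma}
\begin{proof}
Choose $l$ such that all paths of length $l$ vanish in $J$. Modulo the relations $\partial W$ in the uncompleted path algebra, each path of length $l$ is then a finite combination of longer paths. Consider a representation that satisfies these relations and whose arrows have norm at most $\eta\le1$. The greatest norm $\beta$ of a path of length $l$ satisfies $\beta\le c\eta\beta$ for a constant $c$. For small $\eta$ the representation is therefore nilpotent.

Every nilpotent representation is conjugate to one with arbitrarily small arrows. Hence the nilpotent representations form an open and closed subset of the critical locus of $\Tr W$. The complement is closed and invariant, so its image in $\cM_r$ is closed and misses $0$. Thus, near $0$, the perverse sheaf $\phi_{\Tr W}\cF$ is supported at the point $0$. This proves the first assertion.

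For $Z=H_r(N)$ and $A=0$, it follows that $\Phi(\cH^j)$ is the $j$th cohomology group in Theorem~\ref{ED}. The second assertion now follows from \eqref{smooth}.
\end{proof}

\subsection{The coefficients of the triangular basis}

Fix $g$, put $N=[-g]_+$ and $N'=[g]_+$, and fix a bound $b$. All dimension vectors in this subsection satisfy $|r|\le b$. Let $Y_r$ be the vector bundle over $H_r(N)$ whose fibre at a quotient $V$ consists of the graded linear maps $\rho:V\to\C^{N'}$. Here $\C^{N'}$ has dimension $N'_i$ at the vertex $i$. The variety $Y_r$ is smooth, and it is empty or has dimension
\[ d_r=\langle N+N',r\rangle-(r,r). \]
A point of $Y_r$ determines the composite $\mu:\mathbf P(N)\to V\to\C^{N'}$. Choose $\kappa\ge2b$ such that all paths of length $\kappa$ vanish in $J$. Let $A$ be the space of graded linear maps to $\C^{N'}$ from the span of the paths of length at most $\kappa$ in $\mathbf P(N)$. Restriction of $\mu$ to this span, together with $p$, defines
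\[ \pi_r:Y_r\longrightarrow\cM_r\times A. \]
A quotient $V$ is spanned by paths of length less than $|r|$. Hence $Y_r$ is a subbundle of $H_r(N)\times A$. In particular $\pi_r$ is projective, and the inverse image of $\cM_r\times\{0\}$ is the zero section $H_r(N)$.

Let $Y_r^\circ\subseteq Y_r$ be the open set on which $\rho$ kills no nonzero subrepresentation of $V$. Put $c_r=u^{d_r}\varepsilon[Y_r^\circ]$, so that $c_0=1$.

\begin{lemma}\label{weights}
For $r\ne0$ we have $c_r\in u\Z[u]$.
\end{lemma}
\begin{proof}
Let $j$ be the restriction of $\pi_r$ to $Y_r^\circ$. Its image misses $\cM_r\times\{0\}$. We claim that $j$ is injective. For two points $(V,\rho)$ and $(V',\rho')$, the image of $\mathbf P(N)$ in $V\oplus V'$ is spanned by paths of length less than $2|r|$. Thus equality in $A$ implies $\mu=\mu'$ on all of $\mathbf P(N)$. On $Y_r^\circ$, the kernel of $\mathbf P(N)\to V$ is the largest subrepresentation killed by $\mu$. This proves the claim.

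It follows that $j_!$ is right exact for the perverse $t$-structure \cite{BBD}. The $i$th perverse cohomology of $j_!\Q[d_r]$ therefore vanishes for $i>0$, and it has weights at most $d_r+i$. A composition factor $\cF$ of weight $d_r$ is then a quotient of the zeroth cohomology. It receives a nonzero morphism from $j_!\Q[d_r]$, so $j^!\cF\ne0$ by adjunction. Hence $\cF$ is not supported on $\cM_r\times\{0\}$. Only weights less than $d_r$ contribute to $\varepsilon[Y_r^\circ]$.
\end{proof}

For $a\in\N^n$ define $N^a\in\Z^n$ by $N^a_i=N_i-(a,e_i)$, where $e_i$ is the $i$th coordinate vector. By \eqref{euler},
\begin{equation}\label{shifted} \langle N^a+g-aB,k\rangle=\langle N',k\rangle-(k,a)\qquad(k\in\Z^n). \end{equation}

\begin{lemma}\label{strata}
If $Y_a^\circ\ne\varnothing$, then $N^a\ge[-(g-aB)]_+$. With $a$ ranging over such vectors,
\[ u^{d_r}\varepsilon[Y_r]=\sum_{a+k=r}c_a\,u^{\langle N^a+g-aB,k\rangle}C_{N^a}(k). \]
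\end{lemma}
\begin{proof}
Let $z=(V_z,\rho_z)\in Y_a^\circ$, and let $\Omega_z$ be the kernel of $\mathbf P(N)\to V_z$. We recall the Schreier basis of $\Omega_z$, which also underlies the cell decompositions in \cite{ER}. Choose a set $F$ of paths, closed under taking initial subpaths, that maps to a basis of $V_z$. Let $\partial F$ be the set of minimal paths outside $F$. The number of its members that end at $i$ is $N_i+\sum_{j\to i}a_j-a_i=N_i^a$. In particular $N^a\ge0$.

For $\alpha\in\partial F$ let $\alpha_z$ be the unique element of $\Omega_z$ that differs from $\alpha$ by a combination of members of $F$. Define the height of a path to be the number of its initial subpaths outside $F$. Extending $\alpha$ by a path of length $l$ gives height $l+1$, whereas extending a member of $F$ gives height at most $l$. By induction on height, $F$ and the extensions of the $\alpha_z$ form a basis of $\mathbf P(N)$. Hence the $\alpha_z$ define an isomorphism $\mathbf P(N^a)\cong\Omega_z$.

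Partition $Y_a^\circ$ into finitely many locally closed subsets $Z$, on each of which one set $F$ can be used. On $Z$ the isomorphism depends algebraically on $z$. A point of $Z\times H_k(N^a)$ thus specifies a subrepresentation $\Omega'\subseteq\Omega_z$. We send it to the point of $Y_{a+k}$ given by $V=\mathbf P(N)/\Omega'$ and the pullback $\rho$ of $\rho_z$. The largest subrepresentation of $V$ killed by $\rho$ is $\Omega_z/\Omega'$. Consequently each point of $Y_r$ arises exactly once as $a$ and $Z$ vary.

The semisimplification of $V$ is the sum of those of $V_z$ and $\Omega_z/\Omega'$, and its image in $A$ is that of $z$. Lemma~\ref{multiplicative} gives
\[ \varepsilon[Y_r]=\sum_{a+k=r}\varepsilon[Y_a^\circ]\,\varepsilon[H_k(N^a)]. \]
The stated formula follows from Lemma~\ref{hilb} and \eqref{shifted}, since
\[ d_{a+k}-d_a-\bigl(\langle N^a,k\rangle-(k,k)\bigr)=\langle N',k\rangle-(k,a). \]
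Finally, the map $(V_z)_i\to\C^{N'_i}\oplus\bigoplus_{i\to j}(V_z)_j$ is injective, because its kernel is a subrepresentation killed by $\rho_z$. Thus $N'_i\ge(e_i,a)$, and \eqref{shifted} gives $N^a+g-aB\ge0$.
\end{proof}

\begin{proposition}\label{formula}
We have $\ell_g(r)=u^{d_r}\varepsilon[Y_r]$.
\end{proposition}
\begin{proof}
Choose $m$ with mutable part $g$. Put $x=\sum_ac_aP_{m-aE,N^a}$, summed over $|a|\le b$ with $Y_a^\circ\ne\varnothing$. By Lemma~\ref{strata}, its coefficient at $X^{m-rE}$ is $u^{d_r}\varepsilon[Y_r]$ for $|r|\le b$. By \eqref{smooth} these coefficients are invariant under $v\mapsto v^{-1}$. On the other hand, (T2) and Lemma~\ref{weights} give
\[ x=L_m+\sum_{0\ne a\in\N^n}t_aL_{m-aE},\qquad t_a\in u\Z[u]. \]
Suppose that $t_a\ne0$ for some $a$ with $|a|\le b$, and take $|a|$ minimal. The coefficient at $X^{m-aE}$ gives $t_a=u^{d_a}\varepsilon[Y_a]-\ell_g(a)$. This element of $u\Z[u]$ is invariant under $v\mapsto v^{-1}$, so it is zero, a contradiction. Hence $x$ and $L_m$ have the same coefficients for $|r|\le b$.
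\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
Take $b\ge|r|$ and apply \eqref{smooth} to $\pi_r$. Restricting to $\cM_r\times\{0\}$ shows that each $\cH_0^j$ is, up to shift, a summand of $p_*\Q_{H_r(N)}$. Lemma~\ref{hilb} and Proposition~\ref{formula} give
\[ \ell_g(r)=\sum_j\dim\Phi(\cH_0^j)\,v^j. \]
This proves nonnegativity.

Let $\xi\in\Xi_g$. Index the generators of $P(N')$ and the coordinates of $\C^{N'}$ by the same letter $t$. Lift the image of the $t$th generator to a combination $\xi_t\in\mathbf P(N)$ of paths of length at most $\kappa$. On $\cM_r\times A$ consider the function
\[ f=\Tr W+\sum_t\mu_t(\xi_t). \]
It restricts to $\Tr W$ on $\cM_r\times\{0\}$. Hence each $\Phi(\cH_0^j)$ is, up to shift, a summand of
\[ (\phi_f\pi_{r*}\Q)_{(0,0)}=R\Gamma\bigl(\pi_r^{-1}(0,0),\phi_{f\pi_r}\Q\bigr). \]
If $\ell_g(r)\ne0$, then $f\pi_r$ must have a critical point in $\pi_r^{-1}(0,0)$. At this point $V$ is nilpotent and $\rho=0$. The derivative along the zero section shows that $V$ satisfies $\partial W=0$, so it is a $J$-module. The derivative along the fibre shows that each $\xi_t$ maps to zero in $V$. Thus $V$ is a quotient of $M_\xi$.
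\end{proof}

\section{Recovery of a label from one vertex}\label{S:vertices}

This section uses only that $W$ is polynomial and $J$ is finite-dimensional.

\begin{theorem}\label{vertices}
Let $g_1,g_2\in\Z^n$. Suppose that a linear functional $w$ attains its maximum on $\mathsf N(g_i)$ at a single point $r_i$, for $i=1,2$. If $g_1-r_1B=g_2-r_2B$, then $r_1=r_2$ and $g_1=g_2$.
\end{theorem}

\subsection{Optimal quotients and the framed potential}

Fix a rational functional $w$, and write $w(S)=w(\dv S)$. Call a module $S$ \emph{semistable} if $w(S)=0$ and $w$ is nonnegative on its submodules. We recall the description of the faces of the polytope of a module \cite{BKT,FeiComb}.

Let $M=M_\xi$ for some $\xi\in\Xi_g$. A quotient of $M$ is \emph{optimal} if it maximizes $w$. Since $w(K_1+K_2)+w(K_1\cap K_2)=w(K_1)+w(K_2)$, the kernels of optimal quotients are closed under sums and intersections. There is therefore a largest optimal quotient $V=M/K$ and a smallest one $V^-=V/T$. Their dimension vectors $r^+$ and $r^-$ are the greatest and least points of the face on which $w$ is maximal. No other quotient of $M$ has either of these dimension vectors. Optimality has the following consequences.
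\begin{enumerate}
\item[(a)] The functional $w$ is nonnegative on the submodules of $V$ and of $V^-$. The module $T$ is semistable and contains every submodule of $V$ on which $w$ vanishes.
\item[(b)] The functional $w$ is negative on every nonzero quotient of $K$. Hence $\Hom(K,S)=0$ when $S$ is $V$, $V^-$ or a semistable module.
\item[(c)] For semistable $S$, the image of a homomorphism $s:S\to V$ has $w=0$ and so lies in $T$. Both $\ker s$ and $S/\ker s$ are semistable.
\end{enumerate}
We attach to this face the vector
\[ a=g-r^+B. \]

Add a vertex $\infty$ to $Q$. Add an arrow from $\infty$ to $i$ for each generator of $P(N)$ at $i$, and an arrow $\rho_t:j(t)\to\infty$ for each generator $t$ of $P(N')$, where $j(t)$ is its vertex. Choose lifts $\xi_t\in\mathbf P(N)$ that depend linearly on $\xi$, and read them as combinations of paths from $\infty$ to $j(t)$. The framed potential is
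\[ \wt W_\xi=W+\sum_t\rho_t\xi_t. \]
By a \emph{framed module} we mean a finite-dimensional representation of the enlarged quiver that satisfies $\partial\wt W_\xi=0$. When all $\rho_t$ act by zero, the relations reduce to $\partial W=0$ and $\xi_t=0$. Thus a $J$-module is a framed module that vanishes at $\infty$. The quotients $V$ and $V^-$ give framed modules $\wt V$ and $\wt V^-$ with $\C$ at $\infty$ and $\rho_t=0$. They are generated at $\infty$, and there is an exact sequence
\[ 0\to T\to\wt V\to\wt V^-\to0. \]

For framed modules $X,Y$ we use the standard complex $C^\bullet(X,Y)$ of a quiver with potential \cite{Gin}. Its terms are
\[ C^0=C^3=\bigoplus_i\Hom(X_i,Y_i),\quad C^1=\bigoplus_{i\to j}\Hom(X_i,Y_j),\quad C^2=\bigoplus_{i\to j}\Hom(X_j,Y_i), \]
with sums over the vertices and arrows of the enlarged quiver. The map $d^0$ is the commutator with the arrows. For $\eta\in C^1$, the element $d^1\eta$ is the off-diagonal block of the relations on the representation $\left(\begin{smallmatrix}Y&\eta\\0&X\end{smallmatrix}\right)$. Thus $H^0(X,Y)=\Hom(X,Y)$, and $H^1(X,Y)$ classifies extensions. The complex is an exact functor of each variable. The trace pairing identifies $C^{3-\bullet}(Y,X)$ with the dual of $C^\bullet(X,Y)$, up to signs of the differentials.

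The components of $C^2(Y,\wt V)$ indexed by the arrows $\rho_t$ form the subspace
\[ \Gamma(Y)=\bigoplus_t\Hom(Y_\infty,V_{j(t)}). \]

\begin{lemma}\label{obstruction}
Let $Y$ be $\wt V$, $\wt V^-$ or a semistable $J$-module. Then $\Gamma(Y)$ consists of cocycles and maps onto $H^2(Y,\wt V)$. In particular, for a semistable module $S$ of dimension vector $k$,
\[ H^2(S,\wt V)=H^3(S,\wt V)=0,\qquad \dim H^1(S,\wt V)-\dim\Hom(S,V)=\langle a,k\rangle. \]
\end{lemma}
\begin{proof}
The space $\Gamma(Y)$ is dual to the $\rho$-components of $C^1(\wt V,Y)$. These components vanish on coboundaries, since the $\rho_t$ act by zero on both modules. Hence $\Gamma(Y)$ consists of cocycles.

By duality, surjectivity means that an extension $0\to Y\to Z\to\wt V\to0$ splits whenever all $\rho_t$ act by zero on $Z$. The restriction $Z|_Q$ is nilpotent and satisfies $\partial W=0$, so it is a $J$-module. A lift of $1\in\wt V_\infty$ to $Z_\infty$ defines a homomorphism $M\to Z|_Q$ that lifts $M\to V$. It sends $K$ into $Y|_Q$, so it kills $K$ by (b). The induced map on $V$ and the chosen lift split the extension.

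For a semistable $S$ we have $\Gamma(S)=0$. Also $H^3(S,\wt V)=\Hom(\wt V,S)^*=0$, since $\wt V$ is generated at $\infty$. Finally, the multiplicity of $S_i^*$ in $C^2(S,\wt V)$ minus its multiplicity in $C^1(S,\wt V)$ is
\begin{equation}\label{class} \Bigl(N_i+\sum_{j\to i}r_j^+\Bigr)-\Bigl(N_i'+\sum_{i\to j}r_j^+\Bigr)=-a_i. \end{equation}
The terms $C^0$ and $C^3$ cancel, which gives the last formula.
\end{proof}

Write $\Rep_k(J)$ for the variety of $J$-module structures on a fixed graded space of dimension vector $k$, and put $\GL_k=\prod_i\GL_{k_i}$.

\begin{lemma}\label{dimension}
Let $\xi$ be general in $\Xi_g$ and $k=\dv T$. Then $T$ lies on an irreducible $\GL_k$-stable subvariety of $\Rep_k(J)$ of dimension at least $\dim\GL_k+\langle a,k\rangle$.
\end{lemma}
\begin{proof}
Over a dense open subset of $\Xi_g$, the vectors $r^\pm$ are constant and the families $\Quot_{r^\pm}(M_\xi)$ have one point in each fibre. In characteristic zero they have sections over a smaller open subset. Near a general $\xi$ we may therefore regard $\wt V$ as an algebraic family of representations on a fixed space, with $T$ carried by a fixed subspace.

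A tangent vector $\dot\xi\in\Xi_g$ gives derivatives $\dot V\in C^1(\wt V,\wt V)$ and $\dot T\in C^1(T,T)$. The second is a cocycle. Let $e(\dot\xi)\in\Gamma(\wt V)=\bigoplus_tV_{j(t)}$ be the tuple of images of the $\dot\xi_t$ in $V$. The map $e$ is surjective because $P(N)\to V$ is surjective. Differentiating the relations $\partial\wt W_\xi=0$ and using $\rho_t=0$ gives
\begin{equation}\label{derivative} d^1\dot V=-e(\dot\xi). \end{equation}
By Lemma~\ref{obstruction} we obtain $H^2(\wt V,\wt V)=0$. By duality $H^1(\wt V,\wt V)=0$.

The exact sequence
\[ 0\to C^\bullet(\wt V^-,\wt V)\to C^\bullet(\wt V,\wt V)\to C^\bullet(T,\wt V)\to0 \]
therefore has a bijective connecting map $H^1(T,\wt V)\to H^2(\wt V^-,\wt V)$. Since $\Gamma(\wt V^-)=\Gamma(\wt V)$, equation \eqref{derivative} shows that $\dot V|_T$ is a cocycle whose class maps to that of $-e(\dot\xi)$. By Lemma~\ref{obstruction} again, the classes of the $\dot V|_T$ fill $H^1(T,\wt V)$. But $\dot V|_T$ is the image of $\dot T$ under the inclusion $T\subseteq\wt V$. Thus the map $\dot\xi\mapsto[\dot T]\in H^1(T,T)$ has rank at least $\dim H^1(T,\wt V)$.

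The coboundaries in $C^1(T,T)$ form the tangent space to the orbit of $T$. Hence the morphism $(\gamma,\xi)\mapsto\gamma\cdot T_\xi$ has differential of rank at least
\[ \dim\GL_k-\dim\End(T)+\dim H^1(T,\wt V). \]
By (c) we have $\End(T)=\Hom(T,V)$, so this number is $\dim\GL_k+\langle a,k\rangle$. The closure of the image is the required subvariety.
\end{proof}

\subsection{Comparison of two faces}

We now take two vectors $g_1,g_2$ with general presentations and the same rational $w$. A subscript $i=1,2$ distinguishes the objects constructed above. The two framed potentials are different, but \eqref{class} shows that the class of $C^\bullet(S,\wt V_i)$ depends only on $g_i-r_i^+B$.

\begin{proposition}\label{faces}
If $g_1-r_1^+B=g_2-r_2^+B$, then $\dv T_1=\dv T_2$.
\end{proposition}
\begin{proof}
Call the common vector $a$, and put $k=\dv T_1$ and $G=\GL_k$. We show that some semistable module of dimension vector $k$ embeds in $V_2$. By (c) this gives $\dv T_1\le\dv T_2$, and the proposition follows by symmetry. We may assume $k\ne0$.

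By Lemma~\ref{dimension}, the semistable locus of $\Rep_k(J)$ has a closed irreducible $G$-stable subvariety $Z$ that contains $T_1$ and satisfies
\begin{equation}\label{dimZ} \dim Z\ge\dim G+\langle a,k\rangle. \end{equation}
It has a good quotient $q:Z\to\bar Z$, and $\bar Z$ is projective because $J$ is finite-dimensional \cite{King}.

As $S$ varies in $Z$, the $C^\bullet(S,\wt V_i)$ form a complex of equivariant vector bundles. It is exact in degrees two and three on every fibre, by Lemma~\ref{obstruction}. Hence $\mathcal B_i=\ker d^1$ is a vector bundle. Put $\mathcal A_i=C^0$, and let $\mathcal S_j$ be the tautological bundle at the vertex $j$. By \eqref{class}, in the Grothendieck ring of equivariant vector bundles on $Z$ we have
\begin{equation}\label{Kclass} [\mathcal A_1]-[\mathcal B_1]=-\sum_ja_j[\mathcal S_j^*]=[\mathcal A_2]-[\mathcal B_2]. \end{equation}
The total space $\mathbb A_i$ of $\mathcal A_i$ consists of the pairs $(S,s)$ in which $s:S\to V_i$ is a graded linear map. The map $d^0$ gives a section of the pullback of $\mathcal B_i$ to $\mathbb A_i$. It vanishes exactly where $s$ is a homomorphism. Let $\mathcal K_i$ be the Koszul complex of this section.

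For an equivariant coherent sheaf $\cF$ on $\mathbb A_i$ and $t\ge0$, let $\cF_{[t]}$ be the sheaf on $\bar Z$ of semi-invariant sections of degree $t$. Here degree one is the character of a product, over the vertices, of maximal minors of $s$. Thus a function of degree $t$ satisfies $f(\gamma x)=\det(\gamma)^{-t}f(x)$, where $\det\gamma=\prod_j\det\gamma_j$. The scalars in $G$ act trivially on $Z$ and with weight $-1$ on $\mathcal A_i$ and $\mathcal B_i$. Hence $\cF_{[t]}$ involves a single weight space of the direct image of $\cF$ on $Z$, and it is coherent. The functor $\cF\mapsto\cF_{[t]}$ is exact, so
\[ h_t(\cF)=\chi(\bar Z,\cF_{[t]}) \]
extends additively to bounded complexes.

The only weight space of $\mathcal K_i$ that contributes to $h_t$ has class
\[ \sum_p(-1)^p\bigl[\textstyle\bigwedge^p\mathcal B_i^*\otimes\Sym^{t|k|-p}\mathcal A_i^*\bigr]. \]
This is the $t|k|$th symmetric power of $[\mathcal A_i^*]-[\mathcal B_i^*]$ in the $\lambda$-ring of equivariant bundles. By \eqref{Kclass},
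\begin{equation}\label{equal} h_t(\mathcal K_1)=h_t(\mathcal K_2)\qquad(t\ge0). \end{equation}

We claim that $\cF_{[t]}=0$ for large $t$ if $\cF$ is supported on the pairs for which $s$ is a noninjective homomorphism. Let $x=(S,s)$ be such a pair. Let $\gamma(c)\in G$ act by $c$ on $S'=\ker s$ and by one on a graded complement. As $c\to0$, the point $\gamma(c)x$ tends to a pair with module $S'\oplus S/S'$. This module is semistable by (c), so it belongs to $Z$ and lies in the same fibre of $q$ as $S$. If $f$ is a semi-invariant of degree $t>0$ defined over an affine neighborhood of $q(S)$, then $f(\gamma(c)x)=c^{-t\dim S'}f(x)$ stays bounded. Thus $f(x)=0$. Over an affine open subset of $\bar Z$, the sum $\bigoplus_t\cF_{[t]}$ is a finite module over the finitely generated algebra $\bigoplus_t\mathcal O_{[t]}$. We have shown that the elements of positive degree act nilpotently on it, which proves the claim.

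If no module of $Z$ embeds in $V_2$, the claim applies to every homology sheaf of $\mathcal K_2$, and $h_t(\mathcal K_2)=0$ for large $t$. By \eqref{equal}, it remains to prove that $h_t(\mathcal K_1)>0$ for large $t$.

By (c), an injective homomorphism $S\to V_1$ with $S\in Z$ is an isomorphism onto $T_1$. These pairs form a single $G$-orbit. Choose a product $\delta$ of maximal minors that does not vanish on this orbit. For a homology sheaf $\cH$ of $\mathcal K_1$, the claim applies to the kernel and cokernel of multiplication by $\delta$. Hence for large $t$ the maps $\delta:\cH_{[t]}\to\cH_{[t+1]}$ are bijective, and $\cH_{[t]}$ is the sheaf of invariant sections of $\cH[\delta^{-1}]$.

The open set $\{\delta\ne0\}$ is $G\times\Sigma$, where $\Sigma$ is the irreducible variety on which the chosen square submatrices of $s$ are identity matrices. On $\Sigma$ our section of $\mathcal B_1$ has exactly one zero. For large $t$, therefore, $h_t(\mathcal K_1)$ is the alternating sum of the lengths of the homology of $\mathcal K_1|_\Sigma$ at this point. By \eqref{dimZ} and \eqref{Kclass},
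\[ \dim\Sigma=\dim Z+\rk\mathcal A_1-\dim G\ge\rk\mathcal A_1+\langle a,k\rangle=\rk\mathcal B_1. \]
Since the zero is isolated, equality holds and the components of the section form a system of parameters there. The alternating sum is the multiplicity of this system of parameters, which is positive \cite[Chapter~IV]{Serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertices}]
After a small perturbation we may assume that $w$ is rational. Put $w_\tau(r)=w(r)-\tau|r|$ for $\tau\ge0$. Except at finitely many rational values of $\tau$, the maximum of $w_\tau$ on each $\mathsf N(g_i)$ is attained at a single vertex $r_i(\tau)$, which is locally constant in $\tau$. As $\tau$ increases through an exceptional value, $r_i(\tau)$ passes from the greatest point $r_i^+$ of the corresponding face to its least point $r_i^+-\dv T_i$.

Suppose that $g_1-r_1(\tau)B=g_2-r_2(\tau)B$ just before this value. By Proposition~\ref{faces}, the two vertices change by the same vector. Thus the relation persists and $r_1(\tau)-r_2(\tau)$ is unchanged. For large $\tau$ both vertices are zero. Hence $r_1=r_2$, and then $g_1=g_2$.
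\end{proof}

\section{Comparison of the three bases}\label{S:comparison}

\subsection{The Newton polytopes}

\begin{proof}[Proof of Theorem~\ref{main}]
At a vertex $r$ of $\mathsf N(g)$, a general $M_\xi$ has exactly one quotient of dimension vector $r$. Hence $\Newt(\mathbb G_m)=\Delta_m$, and each vertex has coefficient one in $\mathbb G_m$.

Let $\lambda$ be a real linear functional that is injective on $\Z^{\tilde n}$. Write $\operatorname{top}_\lambda(m)$ for the vertex of $\Delta_m$ that maximizes $\lambda$. Suppose that $m_1-r_1E=m_2-r_2E$ are two such vertices. Theorem~\ref{vertices}, applied to $w(r)=-\lambda(rE)$, gives $r_1=r_2$ and hence $m_1=m_2$. Thus
\begin{equation}\label{injective} m\longmapsto\operatorname{top}_\lambda(m)\quad\text{is injective}. \end{equation}
Consider any family of Laurent polynomials $z_m$ with $\Newt(z_m)=\Delta_m$. By \eqref{injective}, the $\lambda$-leading terms cannot cancel in a finite linear combination. The functionals $\lambda$ are dense, so
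\begin{equation}\label{hull} \Newt\Bigl(\sum_mc_mz_m\Bigr)=\operatorname{conv}\bigcup_{c_m\ne0}\Delta_m. \end{equation}

Call an element \emph{pointed} at $m$ if its exponents lie in $m-\N^nE$ and its coefficient at $m$ is one. Expand such an element in a basis that has one pointed member at each degree. The maximal degrees in the expansion survive as exponents, so all the degrees lie in $m-\N^nE$. The member of degree $m$ therefore has coefficient one. Applying this to the generic basis and using \eqref{hull}, we obtain
\begin{equation}\label{minimal} \Delta_m\subseteq\Newt(z)\qquad\text{for every $z\in\cU^{\rm cl}$ pointed at $m$}. \end{equation}

In particular $\Delta_m\subseteq\Newt(\vartheta_m)$. Expanding $\mathbb G_m$ in theta functions and using their valuative independence \cite[Theorem~1.1]{CMMM} gives the reverse inclusion. So far the nondegenerate potential has been arbitrary. The equality $\Delta_m=\Newt(\vartheta_m)$ shows that $\mathsf N(g)$ does not depend on it, so we may now take it to be very general. By \eqref{minimal} and Theorem~\ref{support},
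\[ \Delta_m\subseteq\Newt(L_m(1))\subseteq\Newt(L_m)\subseteq\Delta_m. \]
This proves the equality of the polytopes. Part (2) is \eqref{hull} for $z_m=L_m$.

Finally, write $L_m(1)=\mathbb G_m+\sum_{p\ne m}c_p\mathbb G_p$. If $c_p\ne0$, then $\Delta_p\subseteq\Delta_m$ by \eqref{hull}. By \eqref{injective}, such a $\Delta_p$ contains no vertex of $\Delta_m$. Hence each vertex coefficient of $L_m$ takes the value one at $v=1$. It has nonnegative coefficients by Theorem~\ref{support} and is invariant under $v\mapsto v^{-1}$, so it equals one.
\end{proof}

\begin{remark}
The supports themselves need not agree. For three arrows $1\to2$, take $g=(-3,3)$ and $r=(1,1)$. The variety $\Quot_r(M_\xi)$ of a general presentation is a smooth plane cubic, so $r$ does not occur in $\mathbb G_m$. For $D=1$, the coefficient of $P_{m,(3,0)}$ at $r$ is $u^3(v^2+1+v^{-2})^2$, and its coefficients at smaller displacements need no correction. Thus (T2) gives $\ell_g(r)=v+v^{-1}$.
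\end{remark}

\subsection{Spanning and upper global bases}

For a set $P$ of frozen vertices, let $\cU_P\subseteq\cU$ consist of the elements whose exponents are nonnegative at every vertex of $P$. This condition is independent of the seed, and $\cU_P$ is the upper algebra in which the variables at $P$ are polynomial \cite[\S3]{FL}.

\begin{corollary}\label{spanning}
For every $P$, the elements $L_m$ that lie in $\cU_P$ form an $R$-basis of $\cU_P$. Their labels are those of the theta functions that are regular along $P$.

More generally, choose a convex set of exponents in each seed. The elements of $\cU$ whose Laurent expansions are supported in all the chosen sets have an $R$-basis consisting of triangular basis elements.
\end{corollary}
\begin{proof}
Expand such an element in the basis (T1). By Theorem~\ref{main}(2), applied in each seed, every $L_m$ that occurs is supported in the chosen sets. For $\cU_P$ take the cone on which the coordinates at $P$ are nonnegative. The description of the labels follows from Theorem~\ref{main}(1).
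\end{proof}

Fei and Liu construct a lattice $\mathcal L_P$ in $\Q(v)\otimes_R\cU_P$, and a raising operator at each vertex of $P$ that is a sink in some seed. In the next statement the frozen vertices may have arbitrary symmetrizing integers.

\begin{corollary}\label{global}
For every $P$, the residues of the $L_m\in\cU_P$ form a basis of $\mathcal L_P/u\mathcal L_P$, and the triple $(\cU_P,\mathcal L_P,\overline{\mathcal L_P})$ is balanced. If the raising operators at a set of reachable sinks in $P$ extend to an integrable type-one action with adapted integral coroots, then the $L_m\in\cU_P$ form the upper global basis of this action for their residues.
\end{corollary}
\begin{proof}
These conclusions are proved in \cite[Corollary~3.6 and Theorem~8.1]{FL} under the hypothesis that the $L_m\in\cU_P$ span $\cU_P$. That hypothesis is Corollary~\ref{spanning}.
\end{proof}

\subsection{Extremal terms of products}

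\begin{corollary}\label{products}
If $L_p$ occurs in $L_mL_{m'}$, then $\Delta_p\subseteq\Delta_m+\Delta_{m'}$. Let $y+y'$ be a vertex of this sum, with $y\in\Delta_m$ and $y'\in\Delta_{m'}$. Exactly one of the occurring $L_p$ has $y+y'\in\Delta_p$, and its coefficient is $v^{\Lambda(y,y')}$.
\end{corollary}
\begin{proof}
The inclusion follows from Theorem~\ref{main}(2). Choose $\lambda$, injective on $\Z^{\tilde n}$, whose maximum on the sum is at $y+y'$. By Theorem~\ref{main}(1), the $\lambda$-leading term of the product is $v^{\Lambda(y,y')}X^{y+y'}$. An occurring $L_p$ has $y+y'\in\Delta_p$ exactly when $\operatorname{top}_\lambda(p)=y+y'$. By \eqref{injective} there is only one such $p$, and the leading coefficient of $L_p$ is one.
\end{proof}

\begin{thebibliography}{CMMM}

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014).

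\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Triangular bases in quantum cluster algebras}, Int. Math. Res. Not. (2014).

\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. \textbf{28} (1996).

\bibitem[Dav]{Dav} B.~Davison, \emph{Positivity for quantum cluster algebras}, Ann. of Math. \textbf{187} (2018), 157--219.

\bibitem[DK]{DK} L.~Demonet and B.~Keller, \emph{A survey on maximal green sequences}, arXiv:1904.09247.

\bibitem[DF]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015).

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

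\bibitem[Efi]{Efi} A.~I.~Efimov, \emph{Quantum cluster variables via vanishing cycles}, arXiv:1112.3601.

\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem[Fei1]{FeiComb} J.~Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023).

\bibitem[Fei2]{FeiTrop} J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, J. London Math. Soc. \textbf{107} (2023), arXiv:1911.10513.

\bibitem[FL]{FL} J.~Fei and T.~Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.

\bibitem[Gin]{Gin} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[KQ]{KQ} Y.~Kimura and F.~Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. \textbf{262} (2014), 261--312.

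\bibitem[Kin]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[Li]{Li} L.~Li, \emph{Nakajima's quiver varieties and triangular bases of rank-2 cluster algebras}, J. Algebra \textbf{634} (2023).

\bibitem[Mas]{Mas} D.~Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math. \textbf{125} (2001).

\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem[Nak]{Nak} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011).

\bibitem[Pla]{Pla} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[Qin1]{QinTri} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017).

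\bibitem[Qin2]{QinBases} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:1902.09507.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer, 2000.

\end{thebibliography}
\end{document}
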